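\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\ds}{\partial_\sigma}
\newcommand{\tr}{{\sf T}}

\begin{document}

\begin{center}
{\Large Shear viscosity, stability and the exact window of the\\[1mm]
Gauss-Bonnet coupling constant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every $D\geq5$ we determine exactly the Gauss-Bonnet couplings for which
all charged AdS black branes are mode stable, taking into account all
polarizations and all momenta. They form an interval
$\lambda_-\leq\lambda\leq\lambda_+$ whose ends we give in closed form. The
upper end is the necessary bound of Ge and Sin, which we prove to be optimal.
The lower end is set by a new, spatially modulated instability that appears
while the known causality and hyperbolicity conditions still hold. In five
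dimensions the interval is $-(\sqrt6-1)/27\leq\lambda\leq1/24$, and it tends
to $[0,1/4]$ as $D\to\infty$. The sharp range of $\eta/s$ follows, as does
the mode stability of planar Reissner-Nordstr\"om-AdS black holes for all
$D\geq5$.
\end{abstract}

\section{Introduction}

Holography relates the transport properties of a strongly coupled plasma to
the perturbations of a black brane. Einstein gravity gives $\eta/s=1/4\pi$
\cite{kss}, and a Gauss-Bonnet term with coupling $\lambda$ shifts this value
\cite{brigante}. The size of the shift is limited by boundary causality,
which requires \cite{brigante,gs,causal}
\begin{equation}\label{causal}
-\frac{(3D-1)(D-3)}{4(D+1)^2}\leq\lambda\leq
\lambda_{\rm caus}=\frac14-\frac{(D-1)^2}{(D^2-5D+10)^2}.
\end{equation}
For $D=5$, boosted neutral branes were recently shown to be unstable outside
this range \cite{bhk}. A consistent ultraviolet completion faces further
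conditions \cite{cemz}. Here we study the classical theory.

Stability of the brane at rest is a separate requirement. Gauss-Bonnet and
Lovelock black holes can be unstable at short wavelengths \cite{dg,ts,cep},
which reflects a loss of hyperbolicity \cite{rtw}. For neutral
five-dimensional branes this happens when $|\lambda|>1/8$, and numerical work
on neutral Gauss-Bonnet-AdS black holes found no other instability
\cite{kz}. Charge makes the condition stronger. Extending \cite{gmsst}, Ge
and Sin \cite{gs} showed that near-extremal branes have unstable tensor modes
once $\lambda>(D-3)(D-4)/[4(D-1)(D-2)]$.

These are necessary conditions. The obstacle to a sufficient one is the
scalar (sound) channel, where the graviton mixes with the photon. Takahashi
\cite{tak} derived the master equations of charged spherical Lovelock black
holes, proved vector stability and gave criteria for scalar instability.
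Alipour \cite{ali} recently established scalar stability along a
one-parameter family of spherical black holes in $D=6$. For branes with
$D\geq5$ we know of no proof even at $\lambda=0$. That case was left open by
Kodama and Ishibashi \cite{ki} and has been studied numerically \cite{num}.

In this paper we settle the question. We call a brane \emph{stable} if it has
no exponentially growing mode with real momentum that is ingoing at the
horizon and has no source at the boundary. For $D\geq5$ and $\lambda<1/4$ we
show that \emph{all non-extremal charged branes are stable if and only if}
$\lambda_-\leq\lambda\leq\lambda_+$, where
\begin{equation}\label{window}
\lambda_-=-\frac{2(D-3)\left[\sqrt{(D-2)(D-3)}-D+4\right]}{9(D-1)(D-2)},
\qquad
\lambda_+=\frac{(D-3)(D-4)}{4(D-1)(D-2)} .
\end{equation}
We also find the exact stability condition at each fixed charge when
$0\leq\lambda\leq\lambda_{\rm caus}$, and for all $0\leq\lambda<1/4$ when
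$D\geq9$.

\section{Charged black branes and shear viscosity}

We write $n=D-2$ and $m=n-1$, and set the AdS length and the horizon radius
to one. A prime denotes $\dd/\dd r$ and \emph{a dot denotes} $r\,\dd/\dd r$.
The action is
\begin{equation}
I=\frac1{16\pi G}\int\dd^Dx\sqrt{-g}\left[R+n(n+1)
+\frac{\lambda\,(R_{\mu\nu\rho\sigma}^2-4R_{\mu\nu}^2+R^2)}{m(n-2)}
-\frac12F^2\right],
\end{equation}
with field equations
${\cal G}^\mu_\nu=F^{\mu\rho}F_{\nu\rho}-\frac14\delta^\mu_\nu F^2$. Up to a
constant rescaling of time, the charged brane is \cite{cvetic,gs}
\begin{gather}
\dd s^2=-f\dd t^2+\frac{\dd r^2}{f}+r^2\dd\vec x^{\,2},\qquad
F^{tr}=\frac Q{r^n},\qquad Q^2=nma,\\
f=\frac{r^2(1-W)}{2\lambda}=\frac{2r^2h}{1+W},\qquad W=\sqrt{1-4\lambda h},
\qquad h=1-\frac{1+az}{r^{n+1}},
\end{gather}
where $y=r^{-m}$ and $z=1-y$. The charge parameter lies in
$0\leq a<a_e=(n+1)/m$, and the temperature is proportional to
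$f_1\equiv f'(1)=m(a_e-a)$. We will use the bounds
\begin{equation}\label{hb}
\frac{n(n+1)}{m^2}\frac{z^2}{r^2}\leq h\leq a_ez .
\end{equation}
The upper one follows from $h\leq1-y^{a_e}$. For the lower one, note that $h$
decreases with $a$. At $a=a_e$ the series of
$r^2h=(1-z)^{-2/m}-(1-z)(1+a_ez)$ starts with $n(n+1)z^2/m^2$ and has
positive coefficients.

As in \cite{ts,tak}, the perturbations are governed by one function $T$. We
define
\begin{gather}
T=r^mW,\qquad \tau=\frac{\dot T}T,\qquad c=\frac{TT''}{T'^2},\\
\mu=T\Big(\frac{\dot f}2-f\Big)=\frac{r^{n+1}\dot h}2=\frac{f_1}2+naz>0,
\qquad J=\dot\mu=nmay .
\end{gather}
It is useful to write $W^2=A+B-C$ with
\begin{equation}
A=1-4\lambda,\qquad B=4\lambda(1+a)r^{-n-1},\qquad C=4\lambda ar^{-2n}.
\end{equation}
Then
\begin{equation}\label{V}
T'=\frac{mr^{n-2}V}W,\qquad
V=A+\frac{n-3}{2m}B+\frac Cm=1-4\lambda\Big(h+\frac{\dot h}{2m}\Big).
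\end{equation}
The first form of $V$ is positive for $0\leq\lambda<1/4$ and the second for
$\lambda<0$, so $T'>0$ throughout. The viscosity computed in \cite{gs} is the
horizon value of $V$,
\begin{equation}\label{eta}
4\pi\frac\eta s=V_1\equiv V(1)=1-2\lambda(a_e-a).
\end{equation}

The background Riemann tensor is diagonal. Its sectional curvatures are
$-f''/2$ in the $tr$ plane, $-f'/2r$ in the $ti$ and $ri$ planes, and
$-f/r^2$ in the $ij$ planes. Varying the generalized Kronecker delta form of
${\cal G}^\mu_\nu$ therefore gives, for $\mu\neq\nu$ and without implicit
sums,
\begin{equation}\label{lin}
\delta{\cal G}^\mu_\mu=-\sum_{\rho<\sigma;\ \rho,\sigma\neq\mu}
P_{\mu\rho\sigma}\,\delta R^{\rho\sigma}{}_{\rho\sigma},\qquad
\delta{\cal G}^\mu_\nu=\sum_{\rho\neq\mu,\nu}
P_{\mu\nu\rho}\,\delta R^{\mu\rho}{}_{\nu\rho}.
\end{equation}
Here $P_{\mu\nu\rho}-1$ is $4\lambda/[m(n-2)]$ times the sum of the
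curvatures of the coordinate planes orthogonal to the three directions:
\begin{equation}
P_{tri}=\frac T{r^m},\qquad P_{tij}=P_{rij}=\frac{rT'}{mr^m},\qquad
P_{ijk}=\frac{r^2T''}{m(n-2)r^m}.
\end{equation}
All perturbations below are proportional to ${\rm e}^{\Omega t+ikx_1}$. A
growing mode has ${\rm Re}\,\Omega>0$. Its master fields are ingoing, so they
vanish at the horizon as $f^{\Omega/f_1}$.

\section{Tensor and vector type perturbations}

The equations of this section are the planar versions of those in \cite{tak}.
The tensor mode $\delta g_{23}=r^2\phi$ obeys
\begin{equation}\label{ten}
(r^2fT'\phi')'=\Big(\frac{r^2T'}f\Omega^2+\frac{rT''}{n-2}k^2\Big)\phi,
\qquad \phi=O(r^{-n-1}).
\end{equation}
Multiplying by $\bar\phi$ and integrating excludes growing modes if
$T''\geq0$. If $T''<0$ somewhere, a trial function supported there has
negative energy at large $k$, and a growing mode exists \cite{dg,tak}.

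For $0\leq\lambda<1/4$ it is enough to test the sign at the horizon. (The
same was observed in \cite{ali} for spherical black holes in $D=6$.) Indeed,
differentiating $T^2=r^{2m}(A+B-C)$ gives
\begin{align}\label{NT}
N\equiv4m^2V^2c={}&4m(n-2)A^2+(n-3)(n-5)B^2+8C^2+6(n^2-3n+4)AB\nonumber\\
&-4(2n^2-3n+4)AC-2(n^2-5n+12)BC .
\end{align}
Since $a\leq a_e$ implies $(n+1)B\geq2nC$, we find
\begin{equation}
\dot N+2(n+1)N\geq
4m(n-2)\Big[2(n+1)A^2+(3n-4)AC+\frac{m(n-2)}{n+1}C^2\Big]>0 .
\end{equation}
Thus $r^{2n+2}N$ increases, and the tensor channel is stable exactly when
\begin{equation}\label{hor}
T''(1)=m(n-2)-4n(n+1)\lambda+2\lambda f_1(n+4-2\lambda f_1)\geq0 .
\end{equation}
The positive root in $\lambda$ is the critical coupling $\lambda_c(D,a)$ of
\cite{gs}.\footnote{In eq.~(4.3) of \cite{gs} the term $(D-3)(D+2)a$ should
carry a minus sign.} The last term in (\ref{hor}) is non-negative and
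vanishes at extremality. Hence (\ref{hor}) holds for all charges if and only
if $\lambda\leq\lambda_+$.

In the vector channel put $\delta g_{t2}=r^2{\cal A}_t$,
$\delta g_{r2}=r^2{\cal A}_r$, $\delta A_2={\cal C}$ and
$\Phi=r^3T({\cal A}_t'-\Omega{\cal A}_r)+2Q{\cal C}$. The gravitational
equations are $k^2r^2T'{\cal A}_t=mf\Phi'$ and
$k^2r^2T'f{\cal A}_r=m\Omega\Phi$. Together with the Maxwell equation they
give
\begin{align}
\Big(\frac{f\Phi'}{r^2T'}\Big)'&=\frac{\Omega^2\Phi}{fr^2T'}
+\frac{k^2}m\,\frac{\Phi-2Q{\cal C}}{r^3T},\nonumber\\
(r^{n-2}f{\cal C}')'&=r^{n-2}\Big(\frac{\Omega^2}f+\frac{k^2}{r^2}\Big){\cal C}
-Q\,\frac{\Phi-2Q{\cal C}}{r^3T}.\label{vec}
\end{align}
We multiply these by $m\bar\Phi/k^2$ and $2\bar{\cal C}$, add and integrate.
The boundary terms vanish because $\Phi=O(1)$, ${\cal A}_t=O(r^{-n-1})$ and
${\cal C}=O(r^{-m})$. The mixing terms combine into
$|\Phi-2Q{\cal C}|^2/(r^3T)$, and $\Omega^2\leq0$ follows. The vector channel
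is therefore always stable.

At $k=0$ the traceless part of $\delta g_{ij}$ obeys (\ref{ten}), the vector
modes obey the second line of (\ref{vec}) with $\Phi=0$, and isotropic
perturbations are static by Birkhoff's theorem \cite{wilt}. None of these
grows, and we take $k\neq0$ from now on.

\section{Scalar type perturbation}

In the Zerilli gauge the perturbed fields are
\begin{gather}
\dd s^2=-f(1+2H_t)\dd t^2+\frac{1+2H_r}f\dd r^2
+\frac{4r\Omega\zeta}f\dd t\,\dd r+\hat r^2\dd\vec x^{\,2},\qquad
\hat r=r(1+H),\nonumber\\
\sqrt{-g}\,\big(F^{tr},F^{t1},F^{r1}\big)
=Q\Big(1+n\chi,\ -\frac{n\chi'}{ik},\ \frac{n\Omega\chi}{ik}\Big).
\end{gather}
The second line solves $\nabla_\nu F^{\mu\nu}=0$. Let $\alpha,\beta$ run over
$t,r$, and let $\nabla$ now refer to the perturbed two-dimensional metric. To
first order the Gauss-Codazzi equations give
\begin{align}
R^{ij}{}_{ij}&=-\frac{|\nabla\hat r|^2}{\hat r^2}
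-\frac{(\partial_i^2+\partial_j^2)H}{r^2},&
r^2R^{1j}{}_{\alpha j}&=ik\Big(\frac{\delta g^r_\alpha}{2r}
-\partial_\alpha H\Big),\nonumber\\
R^{\alpha i}{}_{\beta i}&=-\frac{\nabla^\alpha\nabla_\beta\hat r}{\hat r}
-\frac{\partial_i^2\delta g^\alpha_\beta}{2r^2},&
r^2R^{1\beta}{}_{\alpha\beta}&=\frac{ikr}2\Big[\nabla_\beta
\frac{\delta g^\beta_\alpha}r-\nabla_\alpha\frac{\delta g^\beta_\beta}r\Big],
\end{align}
where $\delta g^\alpha_\beta=g^{\alpha\gamma}\delta g_{\gamma\beta}$ and
$i,j$ are not summed. We introduce $\psi=\dot H-H_r$ and
\begin{equation}
w_1=k^2\dot T,\quad w_2=nJ,\quad \Delta=k^2T+n\mu,\quad
\gamma=\frac{nf}{k^2},\quad \vartheta=\frac{nr^2\Omega^2}{k^2f},
\end{equation}
so that $\dot\Delta=w_1+w_2$. By (\ref{lin}), the components $(11)-(22)$,
$(rt)$, $(t1)$, $(r1)$ and $(rr)$ of the field equations, followed by
$\dd F=0$, read
\begin{subequations}
\begin{gather}
H_t+H_r+c\tau H=0,\label{ea}\\
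nfT\psi-n\mu H=k^2T\zeta,\label{eb}\\
k^2T(\dot\zeta-H_r)+w_1(\zeta-H)+w_2\chi=0,\label{ec}\\
T\Big[\frac{r^2\Omega^2\zeta}{f^2}+\dot H_t-H_t
+\frac{\dot f}{2f}(H_t-H_r)\Big]+\dot T\psi=\frac{w_2\dot\chi}{k^2},\label{ed}\\
T\Big[k^2H_t-k^2\vartheta(2\zeta-H)-\frac{n\dot f}2(\psi-H_r)-nf\dot H_t\Big]
+w_1(H-\gamma\psi)=w_2(\chi-H),\label{ee}\\
r^m(r^{-m}\gamma\dot\chi)^{\displaystyle\cdot}
=(\vartheta+n)\chi-nH+H_t+H_r .\label{ef}
\end{gather}
\end{subequations}
Adding $nf$ times (\ref{ed}) to (\ref{ee}) removes $\dot H_t$:
\begin{equation}\label{comb}
\Delta H_t+\vartheta k^2T(H-\zeta)-n(fT+\mu)\psi+w_1H
+w_2(H-\chi-\gamma\dot\chi)=0 .
\end{equation}

These equations become symmetric between the graviton and the photon in the
variables
\begin{gather}
\phi_1=\frac{k^2T}\Delta(H-\zeta),\qquad \phi_2=\phi_1-\chi,\qquad
u_1=\frac{k^2T}\Delta\psi,\qquad u_2=u_1-\dot\chi,\nonumber\\
p_i=w_i(\phi_i+\gamma u_i).
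\end{gather}
Let $w={\rm diag}(w_1,w_2)$, and let $\Pi$ be the $2\times2$ matrix with all
entries equal to $1/\Delta$. Eq.~(\ref{eb}) says that $p_1=w_1H$, and then
$p_2=w_2(H-\chi-\gamma\dot\chi)$. Using $\dot w_1=(1+c\tau)w_1$ and
$\dot w_2=-mw_2$, we obtain
\begin{equation}\label{sys}
\dot\phi=u-\Pi w\phi,\qquad
\dot p=w\left[u+(1+\vartheta)\phi+\Pi p\right].
\end{equation}
The first equation is (\ref{ec}). The equation for $p_1$ is (\ref{comb}) with
$H_t$ taken from (\ref{ea}), and the equation for $\dot p_1/w_1-\dot p_2/w_2$
is (\ref{ef}).

Conversely, a solution of (\ref{sys}) with $\Omega\neq0$ determines all the
fields, and they satisfy (\ref{ea})--(\ref{ec}), (\ref{ef}) and (\ref{comb}).
The remaining equations follow from the Bianchi identity. To see this, let
${\cal E}^\mu_\nu$ be the residual of the field equations and put
$Z=r^n{\cal E}^r_1/ik$. Eq.~(\ref{comb}) states that
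${\cal E}^r_r=-nZ/r^{n+1}$. The $t$ and $x_1$ components of the identity give
${\cal E}^t_t=0$ and ${\cal E}^1_1=-Z'/r^n$. The $r$ component then reduces
to $\Delta Z=0$, so the residual vanishes.

We next fix the boundary condition. In the Fefferman-Graham gauge a
perturbation without sources has $\delta g_{\mu\nu}/r^2=O(r^{-n-1})$ and
$\delta A_\mu=O(r^{-m})$. The vector field that takes it to the Zerilli gauge
has $\xi^t,\xi^1=O(r^{-n-1})$ and $\xi^r=O(r^{2-n})$. Hence
$H,\zeta=O(r^{-m})$ and $\chi,\gamma\dot\chi=O(1)$, that is
\begin{equation}\label{bc}
\phi_1,\ p_2=O(r^{-m}),\qquad \phi_2,\ p_1=O(1).
\end{equation}
In the other direction, (\ref{bc}) and (\ref{sys}) make $H$, $H_t$, $H_r$,
$\zeta$ and $F_{t1}$ of order $r^{-m}$, so that no source is present.

Eq.~(\ref{sys}) extremizes
$U+\int\vartheta\,\phi^\tr w\phi\,\dd r/r$, where $u=\dot\phi+\Pi w\phi$ and
\begin{equation}\label{U}
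U=\int_1^\infty\frac{\dd r}r\Big[\gamma\,u^\tr wu+\phi^\tr(w-\dot w)\phi
+\frac2\Delta(w_1\phi_1+w_2\phi_2)^2\Big].
\end{equation}
In terms of $\Psi_i=\sqrt{rw_i}\,\phi_i$ and $r_*=-\int_r^\infty\dd r/f$ this
is a Schr\"odinger problem with eigenvalue $-\Omega^2$. Its potential is a
symmetric matrix, which is $O(f)$ at the horizon and equals
$(n-2)(n-4)/(4r_*^2)+O(1)$ at the boundary. The Friedrichs extension selects
$\Psi=|r_*|^{(n-2)/2}[{\rm const}+O(r_*^2)]$, which is (\ref{bc}), and its
essential spectrum is $[0,\infty)$. Therefore a growing mode exists whenever
$U<0$ for some $\phi$ of compact support.

At $a=0$ only the index $i=1$ is present. The photon then decouples and obeys
(\ref{ef}) without the metric terms, which has no growing solution.

\section{Instability for negative coupling}

Let us evaluate $U$ at $a=a_e$ on functions supported at small $x=r-1$. There
$f\simeq n(n+1)x^2$, $\Delta\simeq k^2$, $w_1\simeq mk^2$ and
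$w_2\simeq n^2(n+1)$, while $c$ follows from (\ref{hor}). We define
\begin{equation}
\kappa_1=\frac{k^2}{n(n+1)},\qquad \nu=\sqrt{\frac nm},\qquad
\varsigma=1+\frac{4(n+1)}m\lambda .
\end{equation}
When a fixed profile is scaled towards $x=0$, the leading term of (\ref{U}) is
\begin{equation}
U\simeq\frac n{\kappa_1}\int\dd x\left[x^2|\Psi'|^2+\Psi^\tr M\Psi\right],
\qquad
M=\begin{pmatrix}\varsigma\kappa_1&2\sqrt{\kappa_1}/\nu\\
2\sqrt{\kappa_1}/\nu&\kappa_1+2\end{pmatrix}.
\end{equation}
As a check, $n=2$ and $\lambda=0$ give the eigenvalues
$1+\kappa_1\pm\sqrt{1+2\kappa_1}$, which are the known AdS$_2$ masses of the
four-dimensional brane \cite{ejl}.

The infimum of $\int x^2|\Psi'|^2\dd x/\int|\Psi|^2\dd x$ over functions of
compact support is $1/4$. So $U$ can be made negative if $M$ has an
eigenvalue below $-1/4$, the Breitenlohner-Freedman bound. The same trial
function has $U<0$ for $a$ slightly below $a_e$, because the coefficients in
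(\ref{U}) are continuous in $a$ on its support. This way of detecting an
instability is familiar from \cite{nop,dr}.

For $\varsigma\leq0$ the determinant of $M+1/4$ is negative at large
$\kappa_1$. For $\varsigma>0$,
\begin{equation}
\det\Big(M+\frac14\Big)=\Big(\sqrt\varsigma\,\kappa_1-\frac34\Big)^2
+\frac{\kappa_1}4\Big[(3\sqrt\varsigma+1)^2-\frac{16}{\nu^2}\Big],
\end{equation}
which is negative in a finite band of momenta when
$\sqrt\varsigma<v\equiv(4-\nu)/(3\nu)$. We conclude that branes of
sufficiently low, non-zero temperature are unstable whenever
\begin{equation}\label{lm}
\lambda<-\frac{m(1-v^2)}{4(n+1)}=\lambda_- .
\end{equation}
The band opens at $k^2=3n(n+1)/(4v)$. For $D=5$ this is $k\simeq3.45$, and
$\lambda_-\simeq-0.054$ lies well above both $-1/8$ and $-7/36$.

\section{Stability criterion}

A near-horizon calculation cannot exclude bound states elsewhere in the
geometry. To do that we use a matrix form of the $S$-deformation
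\cite{ki,kt}. The step that makes the problem tractable is to deform the
inverse of the usual matrix.

From (\ref{sys}) we have
\begin{equation}\label{flux}
(p^\dagger\phi)^{\displaystyle\cdot}=\gamma\,u^\dagger wu
+2\,{\rm Re}\,u^\dagger w\phi+(1+\bar\vartheta)\,\phi^\dagger w\phi .
\end{equation}
For a growing mode $p^\dagger\phi$ vanishes at both ends. The imaginary part
of (\ref{flux}) then shows that $\Omega$ is real. Hence $\vartheta>0$, and we
may take $\phi$ real.

Let $S(r)$ be a symmetric matrix with $S(1)=0$, and put
\begin{equation}
K=w^{-1}+\gamma\Pi+S,\qquad q=K^{-1}\phi,\qquad
{\cal Q}=p^\tr\phi-\phi^\tr K^{-1}\phi .
\end{equation}
Differentiating and completing the square in $u$, we get
\begin{align}
\dot{\cal Q}&=\gamma\,u^\tr wu+2u^\tr(w\phi-q)+(1+\vartheta)\phi^\tr w\phi
+2q^\tr\Pi w\phi+q^\tr\dot Kq\nonumber\\
&\geq\vartheta\,\phi^\tr w\phi+q^\tr{\cal R}q,\label{mono}\\
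{\cal R}&=\dot K+\Pi wK+Kw\Pi+KwK-\gamma^{-1}(K-w^{-1})w(K-w^{-1}).\label{R}
\end{align}
Suppose that ${\cal R}\geq0$. The matrix $K$ is positive definite at the
horizon, and it remains so. Otherwise, at the first radius where $K$ has a
null vector $q_0$ we would have $q_0^\tr\dot Kq_0\leq0$, whereas (\ref{R})
gives $q_0^\tr\dot Kq_0\geq q_0^\tr w^{-1}q_0/\gamma>0$. Now ${\cal Q}$
starts from zero, does not decrease, and is bounded above by $p^\tr\phi$,
which tends to zero. By (\ref{mono}) this forces $\phi=0$. So
${\cal R}\geq0$ excludes growing modes.

The background obeys $\dot\Pi=-\Pi w\Pi$ and
$\dot\gamma+2=2\gamma+2\Delta/(k^2T)$. With these identities (\ref{R}) becomes
\begin{align}
{\cal R}&={\cal R}_0+4\gamma\Pi+(\gamma\Pi+S)w(\gamma\Pi+S)\ \geq\ {\cal R}_0,
\nonumber\\
{\cal R}_0&=\dot S+2S-\frac{SwS}\gamma+(w-\dot w)w^{-2}
+\frac2{k^2T}\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\end{align}
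The denominator $\Delta$ has dropped out of ${\cal R}_0$. For a neutral brane
the choice $S=0$ gives ${\cal R}_0=(2-c)/(k^2T)$. \emph{A neutral brane is
therefore stable in the scalar channel if $c\leq2$ everywhere.}

For $a>0$ we introduce
\begin{equation}
\sigma=\int_1^r\frac{r\,\dd r}T,\qquad {\cal F}=\frac{r^4f}{TJ}
=\frac{r^4f}{nmaW},\qquad \kappa=\frac{k^2T}J,
\end{equation}
and, for arbitrary real functions $q_1,q_2$, the density
\begin{equation}\label{L}
{\cal L}={\cal F}\Big[\frac n{\tau\kappa}(\ds q_1)^2+(\ds q_2)^2\Big]
+\kappa q_2^2+2(q_1+q_2)^2-c\,q_1^2 .
\end{equation}
The minimum of ${\cal L}+\ds(k^2r^2q^\tr Sq)$ over $\ds q$ is
$k^2T\,q^\tr{\cal R}_0q$. Let us write ${\cal L}\succeq0$ if a density
becomes pointwise non-negative after adding the $\sigma$-derivative of a
quadratic form in $q$ whose coefficients vanish at the horizon. We have shown
that \emph{${\cal L}\succeq0$ implies stability in the scalar channel.}

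We will verify this condition with one identity. For any function $\beta$
that vanishes at the horizon and any positive functions $b$ and $\tilde\kappa$,
\begin{equation}\label{basic}
\beta^2\Big[\frac{(\ds q_1)^2}{\tilde\kappa}+\frac{(\ds q_2)^2}b\Big]
+\tilde\kappa q_2^2+(b+\ds\beta)(q_1+q_2)^2-(\ds\beta)\,q_1^2\succeq0 .
\end{equation}
Indeed, subtracting $\ds[\beta(2q_1q_2+q_2^2)]$ leaves
$(\beta\ds q_1-\tilde\kappa q_2)^2/\tilde\kappa+[\beta\ds q_2-b(q_1+q_2)]^2/b$.

\section{Stability for positive coupling}

Let $0\leq\lambda<1/4$, with $\lambda\leq\lambda_{\rm caus}$ if $n\leq6$.
Assume (\ref{hor}), so that $c\geq0$. In (\ref{basic}) we choose
$\tilde\kappa=\kappa$, $b=2-c$ and
\begin{equation}
\beta=\int_0^\sigma c\,\dd\sigma=\int_1^r\frac{rT''}{T'^2}\dd r
\leq r\Big(\frac1{T'(1)}-\frac1{T'}\Big).
\end{equation}
Then ${\cal L}\succeq0$ for every $k$, provided that for $r>1$
\begin{equation}\label{need}
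c<2,\qquad \beta^2/{\cal F}\leq\min(2-c,\ n/\tau).
\end{equation}

We first estimate $\beta$. By (\ref{V}), $V-r^{2-n}V_1\leq A(1-r^{2-n})$, and
so
\begin{equation}
\frac{mV\beta}r\leq\frac{A(1-r^{2-n})}{V_1}+r^{2-n}(1-W).
\end{equation}
Using the two expressions for $f$, the bound $W\leq1$ and the Cauchy-Schwarz
inequality, we find
\begin{equation}\label{left}
\frac mnV^2\frac{\beta^2}{\cal F}\leq
\Big[\alpha A\sqrt W+\sqrt{\tfrac12CW(1-W)}\Big]^2
\leq\alpha^2A^2+\frac{CW}2,\qquad
\alpha^2\equiv\frac{a(1-r^{2-n})^2}{V_1^2r^4h}.
\end{equation}
For the right side of (\ref{need}) put $X=B-C=4\lambda(1+az)r^{-n-1}$. Then
$W^2=A+X$, $X\leq4\lambda$ and $C\leq a_eX$. Eqs.~(\ref{V}) and (\ref{NT})
give
\begin{align}
\frac mnV^2(2-c)&=A^2+\frac{n-7}{2m}AX+\frac{n-3}{4n}B^2+\frac{(5A+B)C}2,
\nonumber\\
\frac mnV^2\,\frac n\tau&=A^2+\Big(\frac{n-7}{2m}+a_e\Big)AX
+\frac{n-3}{2m}X^2+\frac{CW^2}2 .
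\end{align}
Both are at least
$A^2+\frac{n-7}{2m}AX+\frac{n-3}{4n}X^2+AC+\frac12CW^2$. Comparing with
(\ref{left}), we see that (\ref{need}) follows from
\begin{equation}\label{final}
(1-\alpha^2)A^2+\frac{n-7}{2m}AX+\frac{n-3}{4n}X^2+AC\geq\frac12CW(1-W).
\end{equation}
At $a=0$ the same inequality gives $c\leq2$, which is all we need there.

To bound $\alpha$, write $\hat a=a/a_e$ and $\xi=4\lambda a_e$, so that
$V_1=(2-\xi+\xi\hat a)/2$. The inequality of arithmetic and geometric means
gives $\hat a/V_1^2\leq1$ for $\xi\leq1$, and
$\hat a/V_1^2\leq1/[\xi(2-\xi)]$ for $1<\xi<2$. Also
$1-r^{2-n}\leq(n-2)rz/m$, so (\ref{hb}) implies
\begin{equation}
\alpha^2\leq\frac{(n-2)^2}{nm}\,\frac{\hat a}{V_1^2}.
\end{equation}
For $n\geq5$, using $\xi<a_e$, we obtain
\begin{equation}\label{al}
\frac a{V_1^2}\leq\frac m{n-3},\qquad
\alpha^2\leq\frac{m(n-2)^2}{n(n+1)(n-3)}<1 .
\end{equation}
It follows that the sum of the first three terms in (\ref{final}) is
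non-negative:
\begin{itemize}
\item For $n=3$, $\lambda\leq9/100$ gives $\alpha^2\leq1/6$ and
$X\leq9A/16$. The sum is at least $\frac56A^2-AX>0$.
\item For $n=4$, $\lambda\leq39/256$ gives $\xi\leq65/64$, $\alpha^2<0.34$
and $X\leq39A/25$. The sum is $(A-X/4)^2-\alpha^2A^2>(0.61^2-0.34)A^2>0$.
\item For $n=5$ and $n=6$ the sum is at least
$\frac25A^2-\frac14AX+\frac1{10}X^2$ and
$\frac{23}{63}A^2-\frac1{10}AX+\frac18X^2$ respectively. Both forms are
positive definite.
\item For $n\geq7$ each term is non-negative.
\end{itemize}
Since $W(1-W)\leq1/4$, this proves (\ref{final}) when $A\geq1/8$. That covers
$n\leq6$, where $\lambda\leq\lambda_{\rm caus}$ gives $A\geq49/289$.

There remains the case $n\geq7$, $4\lambda>7/8$. Here
$\frac{n-3}{4n}\geq\frac17$, and $(1+az)^2\geq4az$ gives
$X^2/7\geq zC/(2r^2)$. We distinguish three ranges of $r$.
\begin{itemize}
\item If $z\leq1/2$, then $r^2<3/2$. By (\ref{hb}),
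$X^2/7\geq zC/3\geq hC/4\geq\frac14C(1-W^2)\geq\frac12CW(1-W)$.
\item If $z\geq1/2$ and $r^2\leq3$, then $4z\geq r^2$, because $z\geq7/8$
once $r^2\geq2$. Hence $X^2/7\geq C/8$.
\item If $r^2\geq3$, then $z\geq26/27$ and $h>1/3$, and (\ref{al}) gives
$\alpha^2\leq a/(V_1^2r^4h)\leq1/2$. Moreover
$az(1+az)^{-3/2}\leq2/\sqrt{27}$, so
\[
C=\frac{a\,r^{-(n-3)/2}}{\sqrt{4\lambda}\,(1+az)^{3/2}}X^{3/2}
\leq\frac{X^{3/2}}6,\qquad
\frac{CW}2\leq\frac{X^2}{12}+\frac{AX}{24}\leq\frac{X^2}7+\frac{A^2}2 .
\]
\end{itemize}
This completes the proof of (\ref{final}).

Combining it with section 3, we arrive at the following result. \emph{For
$0\leq\lambda\leq\lambda_{\rm caus}$, and for all $0\leq\lambda<1/4$ if
$D\geq9$, the brane of charge $a$ is stable if and only if (\ref{hor})
holds.} Since $\lambda_+<\lambda_{\rm caus}$ for $D\leq8$ (see table 1), all
branes are stable for $0\leq\lambda\leq\lambda_+$ in every dimension.

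\section{Stability for negative coupling}

Now let $\lambda_-\leq\lambda<0$. With $\nu$ and $v$ as in section 5, we
define
\begin{equation}
\rho=\nu v=\frac{4-\nu}3,\qquad \varepsilon=1-\rho^2,\qquad
e=m\varepsilon=\frac{7-\nu}{9(1+\nu)}<\frac13 .
\end{equation}
By (\ref{lm}), our assumption is $4|\lambda|\,n(n+1)\leq m(1+e)$.

We begin with some bounds on the background. The function $\dot h$ is linear
in $a$. It equals $(n+1)r^{-n-1}$ at $a=0$ and is at most $3(n+1)yz$ at
$a=a_e$, so $0\leq\dot h\leq n+1$. Together with (\ref{hb}) this gives
\begin{equation}\label{bg}
\tau=m(1+\delta),\qquad
0\leq\delta=\frac{2|\lambda|\dot h}{mW^2}\leq\frac2{3n}\leq\frac29,\qquad
1\leq W\leq1+\frac{2z}9 .
\end{equation}
From $\ddot h=r^{-n-1}[4n^2ay-(n+1)^2(1+a)]$, $(n+1)(1+a)\geq2na$ and
$1-2z\leq y^2$ we also have
\begin{equation}\label{hdd}
-(n+1)\dot h\leq\ddot h\leq2n(n+1)y^3 .
\end{equation}
We insert these bounds in
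\begin{equation}
\tau^2c=\tau^2-\tau+\dot\tau,\qquad
\dot\tau=\frac{2|\lambda|\ddot h}{W^2}-2m^2\delta^2 .
\end{equation}
The lower bound in (\ref{hdd}) yields
$\tau^2c\geq m(m-1)+(n-4)m\delta-(m\delta)^2$, which is positive since
$m\delta<2/3$. So the tensor channel is stable. The upper bound yields
\begin{equation}\label{cb}
m(c-1)\leq\frac{(1+e)y^3-1}{1+\delta}\leq ey^3-\frac9{11}(1-y^3)
\leq e\,y(1-6z).
\end{equation}
The last step uses $1-y^3\geq3yz$ and $y^3-y(1-6z)\leq5yz$. In particular
$c\leq1+\varepsilon<2$, which settles the neutral case.

For $a>0$ we also need a lower bound on ${\cal F}$. Eq.~(\ref{V}) gives
$\dot V\leq4|\lambda|n(n+1)/m\leq4/3$ and $V_1\leq2-\hat a$. Hence
$\hat aV\leq1+\frac43\ln r\leq r^2$. Moreover $\sigma\leq rz/m$, because
$\sigma'\leq r^{1-m}\leq[1+(m-1)r^{-m}]/m=(rz/m)'$. Since $f\geq r^2h/W$ and
$V=W^2(1+\delta)$, eq.~(\ref{hb}) leads to
\begin{equation}
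\frac{\cal F}{1+\delta}\geq\frac{r^6h}{n(n+1)\hat aV}
\geq\frac{r^2z^2}{m^2}\geq\sigma^2 .
\end{equation}
Therefore
\begin{equation}
{\cal L}\geq{\cal L}_0\equiv\sigma^2\Big[\frac{\nu^2}\kappa(\ds q_1)^2
+(\ds q_2)^2\Big]+\kappa q_2^2+2(q_1+q_2)^2-c\,q_1^2 .
\end{equation}

Write $\kappa=\kappa_1/Y$, where $\kappa_1$ is the horizon value and
$Y=y^2/W\leq1$. We have $\ds Y=-m(2+\delta)y/r^2$, and (\ref{bg}) gives
\begin{equation}
Y+2\sigma\ds Y\geq y\Big[(1-z)\Big(1-\frac{2z}9\Big)-\frac{40z}9\Big]
\geq y(1-6z).
\end{equation}
We combine this with (\ref{cb}) and the Hardy identity
\[
4\sigma^2Y(\ds q_1)^2+\ds(2\sigma Yq_1^2)
=Y(2\sigma\ds q_1+q_1)^2+(Y+2\sigma\ds Y)q_1^2
\]
to obtain
\begin{equation}
{\cal H}\equiv4\varepsilon\sigma^2Y(\ds q_1)^2-(c-1)q_1^2\succeq0 .
\end{equation}
A second density with the same property is (\ref{basic}) with $\beta=\sigma$
and $b=1$,
\begin{equation}
{\cal M}[q_1;\tilde\kappa]\equiv\sigma^2\Big[\frac{(\ds q_1)^2}{\tilde\kappa}
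+(\ds q_2)^2\Big]+\tilde\kappa q_2^2+2(q_1+q_2)^2-q_1^2\succeq0 .
\end{equation}
It remains to bound ${\cal L}_0$ below by a combination of ${\cal H}$ and
${\cal M}$.

For small momenta, $4\varepsilon\kappa_1\leq\nu^2-1$, we have directly
\begin{equation}
{\cal L}_0-{\cal M}[q_1;\kappa]
=\frac{\nu^2-1}{\kappa_1}\sigma^2Y(\ds q_1)^2-(c-1)q_1^2\geq{\cal H}.
\end{equation}
For $4\varepsilon\kappa_1>\nu^2-1$ we rescale the arguments of ${\cal M}$.
Using $\rho^2/v=\nu^2v$ and $4(1-\rho)=\nu(1-v)$, and then minimizing over
$q_2$, we get
\begin{align}
{\cal L}_0-{\cal M}[\rho q_1;v\kappa]
&=(1-v)\Big[\frac{\nu^2\sigma^2}\kappa(\ds q_1)^2+\kappa q_2^2+\nu q_1q_2\Big]
+(1+\varepsilon-c)q_1^2\nonumber\\
&\geq\theta\,{\cal H}
+\big[\theta\varepsilon(1-Y)+(1-\theta)(1+\varepsilon-c)\big]q_1^2,
\label{large}
\end{align}
where the constant $\theta$ satisfies
\begin{equation}
0<\theta=\frac{\nu^2(1-v)}{4\varepsilon\kappa_1}
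<\frac{\nu^2(1-v)}{\nu^2-1}=\frac{4\nu}{3(1+\nu)}<1 .
\end{equation}
The last bracket in (\ref{large}) is non-negative, since $Y\leq1$ and
$c\leq1+\varepsilon$. Thus ${\cal L}\succeq0$ for every $k$, and \emph{all
branes are stable for $\lambda_-\leq\lambda<0$.} Together with sections 3, 5
and 7, this proves (\ref{window}).

\section{Conclusions and discussions}

We have shown that the charged branes of $D$-dimensional
Einstein-Maxwell-Gauss-Bonnet theory are all mode stable exactly when
$\lambda_-\leq\lambda\leq\lambda_+$. Table 1 compares this window with the
causality bounds. As $D$ grows, $\lambda_+$ tends to $1/4$ while
$\lambda_-\simeq-1/(3D)$. The stabilizing effect of higher dimensionality
found in \cite{gs} is thus a feature of positive coupling. Any fixed negative
coupling becomes unstable in sufficiently high dimension.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
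\hline
$D$&causality, lower&$\lambda_-$&$\lambda_+$&$\lambda_{\rm caus}$\\
\hline
5&$-0.1944$&$-0.0537$&$0.0417$&$0.0900$\\
6&$-0.2602$&$-0.0488$&$0.0750$&$0.1523$\\
7&$-0.3125$&$-0.0436$&$0.1000$&$0.1875$\\
8&$-0.3549$&$-0.0391$&$0.1190$&$0.2076$\\
9&$-0.3900$&$-0.0353$&$0.1339$&$0.2198$\\
$\infty$&$-3/4$&$0$&$1/4$&$1/4$\\
\hline
\end{tabular}
\caption{The stability window (\ref{window}) and the causality bounds
(\ref{causal}).}
\end{center}
\end{table}

Inserting the window in (\ref{eta}) gives the exact range of the viscosity in
theories whose branes are all stable,
\begin{equation}
\frac D{2(D-2)}\leq4\pi\frac\eta s\leq
\frac{5D-2+4\sqrt{(D-2)(D-3)}}{9(D-2)} .
\end{equation}
Both ends are attained by neutral branes. For $D=5$ the range is
$5/6\leq4\pi\eta/s\leq(23+4\sqrt6)/27$.

Two special cases deserve mention. The window contains $\lambda=0$, so planar
Reissner-Nordstr\"om-AdS black holes are mode stable for all $D\geq5$ at any
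non-zero temperature. For a neutral brane, the conditions $0\leq c\leq2$ known
from the short-wavelength analysis \cite{ts,cep} are sufficient at all
momenta. In $D=5$ eq.~(\ref{NT}) gives $c=\frac12+\frac{3B}{2A}$, and the
conditions become $|\lambda|\leq1/8$, in agreement with the numerical result
of \cite{kz}.

The instability below $\lambda_-$ is not a failure of hyperbolicity. At
$\lambda=\lambda_-$ we found $0<c<2$ uniformly in $r$ and $a$, and by
continuity this persists for slightly smaller $\lambda$. The instability
arises from the mixing of sound with charge density at a finite wavelength,
and it needs no Chern-Simons term of the kind used in \cite{nop}. Our
analysis is linear and concerns exponentially growing modes of branes at
rest. Whether the unstable branes settle into a striped or crystalline phase
remains an open question.

\end{document}
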